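\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem{ntheorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\blue}{blue}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{Subdominant matroid ultrametrics from two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weight function on a matroid $M$ is an $M$-ultrametric if each
element lies in a basis of minimum weight. Ardila proved that two
local rules, one using cocircuits and one using circuits, always
agree, and that applying them in any order turns a weight function
into the largest $M$-ultrametric below it.

We give a short proof from the definitions. A comparison of two bases
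shows that each rule lowers the weight of an element just enough to
put it in a minimum basis. The whole theorem follows, including the
existence of the largest ultrametric. The same argument gives the
projection onto any tropical linear space.
\end{abstract}

\section{Introduction}

Let $M$ be a loopless matroid on a finite set $E$. Below each
$\w \in \R^E$ there is a largest point of the Bergman fan of $M$,
called the \emph{subdominant $M$-ultrametric} $\w^M$. For the complete
graph, this is the ultrametric that Chepoi and Fichet \cite{Chepoi}
use to fit a phylogenetic tree to data. Ardila \cite{Ardila} showed
that $\w^M$ can be computed one coordinate at a time, in any order, by
either a \emph{blue rule} or a \emph{red rule}. Our aim is a simpler
proof of his theorem.

In Section \ref{section:ultrametrics} we define $M$-ultrametrics and
the \emph{gap} of an element, which is the extra cost of requiring a
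basis to contain it. We also prove the three textbook facts about
circuits and cocircuits that we need.

In Section \ref{section:rules} we prove the theorem. Both rules
subtract the gap from the weight of an element. This puts the element
in a minimum basis and preserves all the old minimum bases, so one
pass through $E$ produces an ultrametric. For the red rule, the gap
formula is known: it is equivalent to the tropical Kirchhoff formula
of Jukna and Seiwert \cite{Jukna}, and it appears in another form in
Corel's work \cite{Corel}. Our contribution is to prove it for both
rules with one cycle of three inequalities, and to derive the full
theorem directly from it. The section ends with a comparison to the
earlier proofs.

In Section \ref{section:tropical} we run the same argument for
valuated matroids. This recovers the projection formulas of Joswig,
Sturmfels and Yu \cite{Joswig} from the exchange axiom.

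From matroid theory we assume only the augmentation axiom and the
existence of the dual matroid; see \cite[Ch.~1, 2]{Oxley}.

\section{Matroid ultrametrics and gaps}\label{section:ultrametrics}

For $\w \in \R^E$, the \emph{weight} of a basis $B$ is
$\w(B)=\sum_{b \in B}\w_b$. A \emph{minimum basis} is one of least
weight. We compare vectors componentwise, and write $X+e$ and $X-e$
for adding and removing an element.

\begin{definition}
A vector $\w \in \R^E$ is an \emph{$M$-ultrametric} if the minimum
bases cover $E$. These vectors form the \emph{Bergman fan} of $M$.
\end{definition}

A matroid with a loop has no ultrametrics, so we assume throughout
that $M$ is loopless. The \emph{gap} of $e \in E$ is
\[
\gap_e(\w) = \min_{A \ni e}\, \w(A) - \min_{B}\, \w(B) \;\geq\; 0,
\]
where $A$ and $B$ range over bases. By definition, $\w$ is an
$M$-ultrametric if and only if all its gaps are $0$.

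As a running example, take the graphical matroid of $K_4$, with
\[
\w_{12}=1,\quad \w_{23}=2,\quad \w_{34}=3,\quad
\w_{13}=4,\quad \w_{14}=5,\quad \w_{24}=6.
\]
The lightest spanning tree is $\{12,23,34\}$, of weight $6$. The
lightest one through the edge $24$ is $\{12,23,24\}$, of weight $9$.
Thus $24$ has gap $3$.

\medskip

A \emph{circuit} is a minimal dependent set. A \emph{cocircuit} is a
circuit of the dual matroid, that is, a minimal set meeting every
basis of $M$. The following facts are standard \cite{Oxley}.

\begin{lemma}
Let $e \in E$.
\begin{enumerate}
\item[(a)] If $B$ is a basis and $e \notin B$, there is a circuit $C$
with $e \in C \subseteq B+e$ such that $B-f+e$ is a basis for all
$f \in C-e$.
\item[(b)] If $A$ is a basis and $e \in A$, there is a cocircuit $D$
with $D \cap A=\{e\}$ such that $A-e+f$ is a basis for all $f \in D$.
\item[(c)] A circuit $C$ and a cocircuit $D$ which both contain $e$
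have another element in common.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a circuit $C \subseteq B+e$; it contains $e$. Augment $C-f$
to a basis inside $B+e$. This basis omits $f$, so it is $B-f+e$.

(b) Apply (a) to the basis $E-A$ of the dual. The case $f=e$ is
trivial.

(c) Since $D$ is minimal, some basis $A$ avoids $D-e$. Augment $C-e$
to a basis inside $(C-e) \cup A$. This basis omits $e$, so it meets
$D$ at some $f \neq e$. As $f \notin A$, we have $f \in C$.
\end{proof}

\section{The blue and red rules}\label{section:rules}

Ardila's rules \cite{Ardila} act on the weight of a single element
$e$.

\begin{quote}
{\bf Blue Rule.} It applies when every cocircuit $D \ni e$ has an
element strictly lighter than $e$. It replaces $\w_e$ by the maximum
of $\min_{f \in D} \w_f$ over all cocircuits $D \ni e$.

{\bf Red Rule.} It applies when $e$ is strictly heavier than every
other element of some circuit $C \ni e$. It replaces $\w_e$ by the
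minimum of $\max_{f \in C-e} \w_f$ over all circuits $C \ni e$.
\end{quote}

A rule which does not apply leaves $\w_e$ alone. Thus, in all cases,
the rules give $e$ the weights
\[
\blue_e(\w) = \max_{D \ni e}\, \min_{f \in D}\, \w_f,
\qquad
\red_e(\w) = \min\Big(\w_e,\ \min_{C \ni e}\, \max_{f \in C-e}\, \w_f\Big),
\]
where $\min \emptyset = \infty$. A rule applies exactly when its value
is less than $\w_e$.

A \emph{sweep} visits the elements of $E$ in some order. At each one
it uses either of the two rules, with respect to the current weights.

\begin{ntheorem}[Ardila \cite{Ardila}]\label{main}
Let $M$ be a loopless matroid on $E$, and let $\w \in \R^E$. There is
a largest $M$-ultrametric $\w^M \leq \w$, and each $e \in E$ satisfies
one of the following:
\begin{enumerate}
\item Both rules apply to $e$, and each replaces $\w_e$ by $\w^M_e$.
\item Neither rule applies to $e$, and $\w_e=\w^M_e$.
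\end{enumerate}
Moreover, every sweep starting at $\w$ ends at $\w^M$.
\end{ntheorem}

Let us first watch a sweep in our example. At the edge $24$, the blue
rule gets the value $3$ from the cut $\{14,24,34\}$, and the red rule
gets it from the triangle $\{23,24,34\}$. The weight of $24$ drops
from $6$ to $3$, which is a drop by its gap. Next $13$ drops to $2$
and $14$ drops to $3$, again by their gaps. The other edges do not
move. The minimum weight of a spanning tree is $6$ at all times, and
in the end every edge lies in a tree of that weight.

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.

\medskip

\noindent 1. \emph{For all $\w$ and $e$, we have
$\blue_e(\w)=\red_e(\w)=\w_e-\gap_e(\w)$.}

Let $B$ be a minimum basis, and let $A$ be lightest among the bases
containing $e$. Put $t=\w_e-\gap_e(\w)=\w_e-\w(A)+\w(B)$. We show that
\[
\red_e(\w) \;\leq\; t \;\leq\; \blue_e(\w) \;\leq\; \red_e(\w).
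\]
If $e \in B$, then $t=\w_e$ and the first inequality is clear.
Otherwise take $C$ as in (a). For each $f \in C-e$, the choice of $A$
gives $\w(A) \leq \w(B-f+e)$, which says that $\w_f \leq t$.

For the second inequality take $D$ as in (b). For each $f \in D$, the
choice of $B$ gives $\w(B) \leq \w(A-e+f)$, which says that
$t \leq \w_f$.

For the third, any cocircuit through $e$ meets $C-e$ for every circuit
$C \ni e$, by (c). Its least weight is therefore at most
$\max_{f \in C-e}\w_f$, and it is also at most $\w_e$.

\medskip

\noindent 2. \emph{Every sweep from $\w$ ends at an $M$-ultrametric
$\mu \leq \w$.}

By Step 1, the visit to $e$ brings the lightest basis containing $e$
down exactly to the minimum basis weight. It does not affect the bases
avoiding $e$. Hence the minimum basis weight never changes. Since no
weight increases, a minimum basis remains minimum. So each element
lies in a minimum basis from its visit onwards.

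\medskip

\noindent 3. \emph{Every $M$-ultrametric $u \leq \w$ satisfies
$u \leq \mu$.}

Suppose that $u \leq \nu$, where $\nu$ is the weight vector just
before the visit to $e$. The gaps of $u$ are $0$ and $\blue_e$ is
nondecreasing in each coordinate, so Step 1 gives
$u_e=\blue_e(u) \leq \blue_e(\nu)$. The right side is the new weight
of $e$ under either rule. Thus the weights stay at or above $u$
throughout the sweep.

\medskip

By Steps 2 and 3, $\w^M$ exists and every sweep ends there. A sweep
which visits $e$ first shows that $\w^M_e=\blue_e(\w)=\red_e(\w)$. If
this number is less than $\w_e$, both rules apply. Otherwise it equals
$\w_e$, and neither does.
\end{proof}

Ardila's formula for $\w^M$ in terms of one minimum basis can be read
off from the same inequalities.

\begin{proposition}[\cite{Ardila}]
Let $B$ be a minimum basis. If $e \in B$, then $\w^M_e=\w_e$. If
$e \notin B$, then $\w^M_e=\max_{f \in C-e}\w_f$, where $C$ is the
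circuit in $B+e$.
\end{proposition}

\begin{proof}
In the first case the gap is $0$. In the second, Step 1 gives
$\red_e(\w) \leq \max_{f \in C-e}\w_f \leq t$, and both ends equal
$\w^M_e$.
\end{proof}

We now compare this proof with the earlier ones. The proof in
\cite{Ardila} has three stages. It characterizes ultrametrics by
circuits and by cocircuits. It then constructs $\w^M$ as a supremum.
Finally it identifies each rule with $\w^M$, using closures and a
separating hyperplane for the red rule. The three inequalities of our
Step 1 are quantitative versions of the three implications in Ardila's
first stage, and they rest on the same facts (a)--(c). Using the two
optimal bases $A$ and $B$ together makes them determine the exact
value of each rule. After that no further matroid theory is needed,
and the other two stages can be dropped.

Joswig, Sturmfels and Yu \cite{Joswig} approach the rules through
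tropical convexity, presenting a tropical linear space as the tropical
convex hull of its cocircuits. Corel \cite[Section 4]{Corel} extends
Ardila's characterizations to valuated matroids. He shows that the red
value is the threshold at which an element enters a minimum basis,
while taking the existence of the projection, and the two rules, from
earlier work. One can also assemble a proof from level sets: the
equality $\blue_e=\red_e$ is an instance of the bottleneck duality of
Edmonds and Fulkerson \cite{Edmonds}, and $\{e:\w^M_e \leq s\}$ is the
closure of $\{e:\w_e \leq s\}$. That route needs the descriptions of
closure by circuits and by cocircuits, and the description of the
Bergman fan by flags of flats \cite{Klivans}. The proof above uses no
description of the fan other than its definition.

The idea of lowering one coordinate at a time until a constraint
becomes tight is familiar from the theory of tight spans \cite{Dress}.
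Dress and Terhalle \cite{Terhalle} study such spans for valuated
matroids.

\section{Tropical linear spaces}\label{section:tropical}

The proof compares weights of bases, so it also works when each basis
carries an extra cost. A \emph{valuation} \cite{Wenzel} of $M$ is a
real function $p$ on the bases, extended by $\infty$ to all other
sets, with the following exchange property. For any bases $A,B$ and
any $e \in A-B$, there is an $f \in B-A$ such that
\begin{equation}\label{exchange}
p(B-f+e)-p(B) \;\leq\; p(A)-p(A-e+f).
\end{equation}
Given $\w \in \R^E$, let the weight of a set $X$ now be
$q(X)=p(X)+\sum_{x \in X}\w_x$, and define minimum bases and gaps
using $q$. Note that $q$ also satisfies (\ref{exchange}). Let $L$ be
the set of $\w$ whose minimum bases cover $E$. Then $-L$ is the
\emph{tropical linear space} of $p$; see
\cite[Prop.~2.3]{Speyer} for the equivalence with the usual
definition.

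After the same change of sign, the blue and red rules of \cite{Joswig}
lower $\w_e$ by
\begin{align*}
\beta_e &= \min_{A \ni e}\ \max_{f \notin A-e}\ \big(q(A)-q(A-e+f)\big),\\
\rho_e &= \max\Big(0,\ \max_{B \not\ni e}\ \min_{f \in B}\
\big(q(B-f+e)-q(B)\big)\Big),
\end{align*}
respectively, where $A$ and $B$ range over bases. The formulas in the
next theorem are due to Joswig, Sturmfels and Yu.

\begin{ntheorem}
For each $\w \in \R^E$ there is a largest $\w^p \in L$ with
$\w^p \leq \w$. It satisfies $\w^p_e=\w_e-\beta_e=\w_e-\rho_e$, and
every sweep from $\w$ with these rules ends at $\w^p$.
\end{ntheorem}

\begin{proof}
Step 1 becomes $\beta_e \leq \gap_e(\w) \leq \rho_e \leq \beta_e$. For
the first inequality, take $A$ lightest among the bases containing
$e$. The second is clear if the gap is $0$; otherwise take $B$ to be a
minimum basis. For the third, the choice $f=e$ shows that
$\beta_e \geq 0$, and (\ref{exchange}) for $q$ shows that each inner
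minimum in $\rho_e$ is at most each inner maximum in $\beta_e$.

The blue value
\[
\w_e-\beta_e=\max_{A \ni e}\ \min_{f \notin A-e}\
\big(\w_f+p(A-e+f)-p(A)\big)
\]
is nondecreasing in each coordinate of $\w$. Hence Steps 2 and 3, and
the conclusion drawn from them, apply without change.
\end{proof}

\end{document}
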